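\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbT}{\mathbb T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\rs}{\restriction}
\newcommand{\forces}{\Vdash}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Pw}{\cP(\omega)}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
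\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Trivial automorphisms and the property of Baire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ideal on $\omega$ is universally categorical if all of its continuous preimages in Polish spaces have the property of Baire. We show that it is consistent, relative to ZFC alone, that every isomorphism between quotients of $\cP(\omega)$ over such ideals has a continuous representation. No definability of the ideals is assumed. The class contains all universally Baire ideals, and we can arrange that it contains all projective ideals.

For one of the two ideals the hypothesis can be weakened to being hereditarily meager. An example constructed in ZFC shows that it cannot be so weakened for both. We also show that Martin's Axiom, and hence the Proper Forcing Axiom, refutes our rigidity statement.
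\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cI$ and $\cJ$ be ideals on $\omega$ and let $\Phi\colon\Pw/\cI\to\Pw/\cJ$ be a homomorphism of Boolean algebras. A map $F\colon\Pw\to\Pw$ is a \emph{representation} of $\Phi$ if $[F(x)]_\cJ=\Phi([x]_\cI)$ for all $x$. If $F$ can be chosen to be a homomorphism, $\Phi$ is called \emph{trivial}. Proofs of triviality usually have a set-theoretic part, which produces a continuous representation, and a combinatorial part, which depends on the ideals at hand. This paper is about the first part.

Under the Continuum Hypothesis, CH, the algebra $\Pw/\Fin$ has nontrivial automorphisms (\cite{Ru}). Shelah found a model in which it has none (\cite{Sh:b}), and Just adapted the method to some other quotients (\cite{Ju}). Later the same kind of rigidity was derived from forcing axioms, for increasingly large classes of Borel ideals (\cite{ShSt}, \cite{Ve}, \cite{Fa:AQ}, \cite{Fa:Luzin}, \cite{DFV}). The lifting theorem of \cite{Fa:Biba} covers all countably $80$-determined ideals, which are $F_{\sigma\delta}$. See \cite{FGVV} for a survey.

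The result closest to ours is due to Farah and Shelah (\cite[Theorem~1]{FaSh}; see also Ghasemi's \cite{Gh}). Assuming a measurable cardinal, they forced that all isomorphisms between quotients over Borel ideals have continuous representations and that all homomorphisms have them locally. From a proper class of Woodin cardinals they obtained the same for universally Baire ideals. Their proof computes the complexity of the forcing relation, and so it relies on the definability of the ideals and on absoluteness.

We remove the large cardinals and replace definability by a regularity property. Following \cite{LaSh}, call $\cJ\subseteq\Pw$ \emph{universally categorical} if $e^{-1}(\cJ)$ has the property of Baire for every continuous map $e$ from a Polish space into $\Pw$. (Such sets are called Polish-universally Baire in \cite{ElPa}.) Analytic, coanalytic and universally Baire sets (\cite{FMW}) are all universally categorical. An ideal $\cI$ is \emph{hereditarily meager} if $\cI\cap\cP(a)$ is meager in $\cP(a)$ for every $a\notin\cI$. Equivalently, every restriction of $\cI$ has the property of Baire. Thus universally categorical ideals are hereditarily meager.

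As in \cite{FaSh}, $\Phi$ is \emph{locally topologically trivial} if the sets $a$ such that $\Phi$ has a continuous representation on $\cP(a)$ form a nonmeager family. For $d\subseteq\omega$ let
\[
\ker_d\Phi=\{a\subseteq\omega:\Phi([a]_\cI)\wedge[d]_\cJ=0\}.
\]

\begin{theorem}\label{T.main}
Assume CH. There is a proper $\aleph_2$-cc forcing extension in which $2^{\aleph_0}=\aleph_2$, the value of $2^{\aleph_1}$ is unchanged, and the following hold for every ideal $\cI$ and every universally categorical ideal $\cJ$.
\begin{enumerate}
\item\label{I.local} Every homomorphism $\Phi\colon\Pw/\cI\to\Pw/\cJ$ is locally topologically trivial.
\item\label{I.hom} Such a homomorphism has a continuous representation if and only if $\ker_d\Phi$ is meager for every $d\notin\cJ$.
\item\label{I.iso} An isomorphism $\Phi\colon\Pw/\cI\to\Pw/\cJ$ has a continuous representation if and only if $\cI$ is hereditarily meager. In that case $\Phi^{-1}$ has one as well.
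\end{enumerate}
In particular, all isomorphisms between quotients over universally categorical ideals have continuous representations.
\end{theorem}

So, as in \cite{FaSh}, each of $2^{\aleph_0}=2^{\aleph_1}$ and $2^{\aleph_0}<2^{\aleph_1}$ can be arranged. One feature of the model of \cite{FaSh} is not retained: there $\fd=\aleph_1$, and here $\fd=\aleph_2$ (see \S\ref{S.remarks}).

\begin{corollary}\label{C.proj}
If ZFC is consistent, then so is ZFC together with the statement that every isomorphism between quotients over projective or universally Baire ideals has a continuous representation.
\end{corollary}

\begin{corollary}\label{C.trivial}
In the model of Theorem~\ref{T.main}, suppose that $\cI$ is hereditarily meager, $\cJ$ is Borel, and $\Phi\colon\Pw/\cI\to\Pw/\cJ$ is an isomorphism. Then $\cI$ is Borel. If $\cJ$ is a nonpathological analytic P-ideal, for example $\Fin$, then $\Phi$ is trivial.
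\end{corollary}

\begin{proof}
If $f$ is a continuous representation of $\Phi$ then $\cI=f^{-1}(\cJ)$. For nonpathological analytic P-ideals, an isomorphism with a continuous representation is trivial by \cite[\S1.9]{Fa:AQ}.
\end{proof}

Clause \eqref{I.iso} suggests that it might suffice, in a suitable model, for both ideals to be hereditarily meager. This is false.

\begin{theorem}\label{T.ZFC}
There is, in ZFC, a hereditarily meager ideal $\cI$ such that some automorphism of $\Pw/\cI$ has no continuous representation. The ideal is an intersection of analytic ideals.
\end{theorem}

Forcing axioms are usually expected to give the strongest rigidity results, and in \cite[\S6]{FaSh} it is asked whether some general principle transfers the theorem proved there to models of the Proper Forcing Axiom. No such principle can apply to Theorem~\ref{T.main}.

\begin{theorem}\label{T.MA}
Martin's Axiom implies that some isomorphism between quotients over universally categorical ideals has no continuous representation.
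\end{theorem}

\subsection{The plan}
We iterate a groupwise Silver forcing and Cohen forcing with countable support. The iteration is strongly proper in the sense of Shelah. This lets us describe each name for a real by a Borel function whose argument can be forced into any given nonmeager Borel set (\S\ref{S.names}). By reflection we obtain two principles, (S) and (C), about arbitrary functions on the reals (\S\ref{S.reflection}). They mention neither ideals nor forcing. In \S\ref{S.trivializing} we use (S) to find continuous representations locally, and (C) to assemble them. The theorems and Corollary~\ref{C.proj} are proved in \S\ref{S.proofs}.

The division into a local and a global step, with Cohen reals used in the second, goes back to \cite{Sh:b}. From \cite{FaSh} and \cite{Gh} we take the use of a Silver-like real to copy a prescribed set on infinitely many intervals. Writing an arbitrary set as the symmetric difference of two generic sets is the category analogue of an argument with random reals in \cite{FaSh}.

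\subsection{Notation and conventions}
Quotients are taken over proper ideals that include $\Fin$, on $\omega$ or on another countably infinite set. Homomorphisms are unital. We write $a=^\cJ b$ for $a\sd b\in\cJ$ and identify $\Pw$ with $2^\omega$. Polish spaces are nonempty, and $\forall^*$ means `for comeager many'. Borel sets and functions are reinterpreted in forcing extensions by their codes. Stronger conditions are smaller. Our references are \cite{Ke} for Baire category and \cite{Ab}, \cite{Sh:f} for proper forcing.

\section{Local triviality}\label{S.local}

For a partition $\bar I=(I_n:n\in\omega)$ of $\omega$ into consecutive nonempty finite intervals and $y\subseteq\omega$, let $I_y=\bigcup_{n\in y}I_n$. Such partitions form a Polish space. The set
\[
\cH(\bar I)=\{a\subseteq\omega: I_n\subseteq a\text{ for only finitely many }n\}
\]
is meager. By the theorem of Jalali-Naini and Talagrand (see \cite[\S4.1]{BaJu}), an ideal that includes $\Fin$ is meager if and only if it is included in some $\cH(\bar I)$. If it is proper and has the property of Baire, then it is meager.

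A Borel map between Polish spaces is continuous on a dense $G_\delta$ set. Hence Borel preimages of universally categorical sets have the property of Baire. We use this without mention.

Let $F$ be a representation of $\Phi\colon\Pw/\cI\to\Pw/\cJ$. Write $\Triv_\Phi$ for the set of all $a$ for which there is a continuous $f\colon\cP(a)\to\Pw$ with $f(b)=^\cJ F(b)$ for all $b\subseteq a$. This is a possibly improper ideal that includes $\Fin$, and $\Phi$ is locally topologically trivial when it is nonmeager.

\begin{lemma}\label{L.generic}
Suppose that $\cJ$ is universally categorical, $a\subseteq\omega$ is infinite, $Z$ is Polish, and $H\colon\cP(a)\times Z\to\Pw$ is a Borel map such that
\[
(\forall b\subseteq a)(\forall^*z)\ H(b,z)=^\cJ F(b).
\]
Then $a\in\Triv_\Phi$.
\end{lemma}

\begin{proof}
The set $\{(b,z,z'):H(b,z)=^\cJ H(b,z')\}$ has the property of Baire, and its section at each $b$ is comeager. By the Kuratowski--Ulam theorem it is comeager, and there is $z_0$ such that $(\forall^*b)(\forall^*z')\,H(b,z_0)=^\cJ H(b,z')$. Let $h(b)=H(b,z_0)$. Then there is a dense $G_\delta$ set $X\subseteq\cP(a)$ on which $h$ is continuous and satisfies $h(b)=^\cJ F(b)$.

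The rest is the usual stabilization (\cite[Lemma~1.3.2]{Fa:AQ}). Find $s\subseteq a$ and a partition of $a$ into finite sets $u_n$ such that $X$ contains every $b\subseteq a$ that agrees with $s$ on infinitely many $u_n$. Let $a_i=\bigcup_n u_{2n+i}$ for $i<2$. Then
\[
f(b)=\bigcup_{i<2}\Bigl(h\bigl((b\cap a_i)\cup(s\setminus a_i)\bigr)\cap F(a_i)\Bigr)
\]
is continuous, and $f(b)=^\cJ F(b\cap a_0)\cup F(b\cap a_1)=^\cJ F(b)$.
\end{proof}

Call a subset of a Polish space \emph{thick} if it meets every nonmeager Borel set. The intersection of a thick set and a comeager set is thick. A thick set with the property of Baire is comeager. These are the principles that we shall force.

\begin{enumerate}
\item[(S)] For every $F\colon\Pw\to\Pw$ and every interval partition $\bar I$ there are an infinite $y\subseteq\omega$, a Polish space $Z$ and a Borel map $H\colon\cP(I_y)\times Z\to\Pw$ such that for every $b\subseteq I_y$ the set
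\[
\{z\in Z:(\exists x\subseteq\omega)\ x\cap I_y=b\text{ and }F(x)=H(b,z)\}
\]
is thick.
\item[(C)] For every function $F\colon X\to Y$ between Polish spaces there are a nonempty open $U\subseteq X$ and a Borel map $H\colon U\times\omega^\omega\to Y$ such that $\{(x,c):F(x)=H(x,c)\}$ is thick in $U\times\omega^\omega$.
\end{enumerate}

Principle (C) is a weak form of the statement that every real function is continuous on a nonmeager set, whose consistency is due to Shelah (\cite{Sh:473}).

\section{Silver forcing and Cohen forcing}\label{S.silver}

The next notion is from \cite[Chapter~IX, \S2]{Sh:f}. It differs from Mitchell's notion of the same name.

\begin{definition}
A forcing $\bbT$ is \emph{strongly proper} if the following holds for all large enough regular $\theta$. Whenever $M\prec H(\theta)$ is countable, $\bbT\in M$, $p\in\bbT\cap M$, and $\cD$ is a countable family of dense subsets of $\bbT\cap M$, some $q\leq p$ forces that the generic filter meets every member of $\cD$.
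\end{definition}

The members of $\cD$ need not be traces of elements of $M$. Strongly proper forcings are clearly proper.

Let $\bbS$ consist of all functions $p$ such that $\dom(p)$ is a coinfinite subset of $\omega$ and $p(k)\subseteq k$ for $k\in\dom(p)$, ordered by reverse inclusion. This is a version of the infinitely equal forcing of \cite[\S7.4.C]{BaJu}. Let $[p]$ be the compact set of all $g\in\prod_k\cP(k)$ that extend $p$. Let $\bbC=2^{<\omega}$ be Cohen forcing, with $[p]\subseteq2^\omega$ defined in the same way. In both cases $\dot g$ is the name for the generic point.

\begin{lemma}\label{L.fusion}
Suppose that $A\subseteq\bbS$ is closed under adding and removing finitely many values, $p\in A$, and each $D_n$ is a dense subset of $A$. Then some $q\leq p$ in $\bbS$ has the following property. For every $n$ there is a finite set $u_n$ disjoint from $\dom(q)$ such that $q\cup s$ extends a member of $D_n$ for every $s\in\prod_{k\in u_n}\cP(k)$.
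\end{lemma}

\begin{proof}
Start with $p_0=p$ and $u_0=\emptyset$. Suppose that $p_n\in A$ and a finite $u_n$ disjoint from $\dom(p_n)$ are given. Beginning with $p'=p_n$, go through the finitely many $s\in\prod_{k\in u_n}\cP(k)$. For each of them pick $d\leq p'\cup s$ in $D_n$ and replace $p'$ by $d\setminus s$. Let $p_{n+1}$ be the final $p'$, and obtain $u_{n+1}$ by adding to $u_n$ a new point outside $\dom(p_{n+1})$. The domain of $q=\bigcup_np_n$ misses the infinite set $\bigcup_nu_n$, so $q$ is as required.
\end{proof}

\begin{prop}\label{P.iterands}
Let $\bbQ$ be $\bbS$ or $\bbC$ and let $p\in\bbQ$.
\begin{enumerate}
\item $\bbQ$ is strongly proper.
\item\label{I.read} If $\dot e$ is a name for a subset of a countable ground-model set, then there are $q\leq p$ and a Borel function $\varphi$ on $[q]$ such that $q\forces\dot e=\varphi(\dot g)$.
\item\label{I.comeager} If $O\subseteq[p]$ is nonempty and relatively open and each $O_n$ is a dense open subset of $O$, then some $q\leq p$ forces $\dot g\in\bigcap_nO_n$.
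\end{enumerate}
\end{prop}

\begin{proof}
For $\bbC$ all of this is standard. For $\bbS$ we use Lemma~\ref{L.fusion}, noting that for each $n$ the conditions $q\cup s$ are predense below $q$. For (1) take $A=\bbS\cap M$. For (2) take $A=\bbS$ and let $D_n$ consist of the conditions deciding whether the $n$th element belongs to $\dot e$. This decision then depends only on $\dot g\rs u_n$. For (3) extend $p$ finitely so that $[p]\subseteq O$. Let $A$ consist of all $r\in\bbS$ with $r\sd p$ finite, and let $D_n$ consist of all $r\in A$ such that $[r]\subseteq O_n$ or $[r]\cap[p]=\emptyset$.
\end{proof}

\section{Forcing iteration}

In this section an \emph{iteration} is a countable support iteration in which each iterand is the $\bbS$ or the $\bbC$ of the intermediate model, the choice being fixed in the ground model.

\subsection{Reading names in the iteration}\label{S.names}
The following is a case of Shelah's preservation theorem for strong properness (\cite[Chapter~IX, \S2]{Sh:f}). We include the proof, which follows the one for properness (\cite[\S2]{Ab}).

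\begin{prop}\label{P.iteration}
Every iteration $\bbP_\kappa$ is strongly proper.
\end{prop}

\begin{proof}
Fix $M$ and $\cD$, and a countable elementary submodel $N$ of a much larger $H(\lambda)$ with $M,\cD\in N$. For $\alpha\leq\kappa$ in $M$ call $q\in\bbP_\alpha$ \emph{good} if it forces that $\dot G_\alpha$ meets every dense subset of $\bbP_\alpha\cap M$ that belongs to $N$. We prove the following by induction on $\beta\leq\kappa$ in $M$.
\begin{quote}
If $\alpha\leq\beta$ is in $M$, $q\in\bbP_\alpha$ is good, and $q$ forces that $\dot p\in\bbP_\beta\cap M$ and $\dot p\rs\alpha\in\dot G_\alpha$, then there is a good $r\in\bbP_\beta$ with $r\rs\alpha=q$ that forces $\dot p\in\dot G_\beta$.
\end{quote}
The case $\alpha=0$, $\beta=\kappa$ gives the proposition. The case $\alpha=\beta$ is trivial.

Let $\beta=\gamma+1$. By the inductive hypothesis we may assume $\alpha=\gamma$. Work in $V[G_\gamma]$ with $q\in G_\gamma$. If $D\in N$ is dense in $\bbP_\beta\cap M$, then
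\[
D'=\{s(\gamma)^{G_\gamma}:s\in D,\ s\rs\gamma\in G_\gamma\}
\]
is dense in $\bbQ_\gamma\cap M[G_\gamma]$. Indeed, if $\dot t\in M$ is a name for a condition in $\dot\bbQ_\gamma$, then $\{s\rs\gamma:s\in D,\ s\leq(1,\dot t)\}$ belongs to $N$ and is dense in $\bbP_\gamma\cap M$, so it meets $G_\gamma$. Since $\bbQ_\gamma$ is strongly proper, some extension of $p(\gamma)$ forces that its generic filter meets all the sets $D'$. Let $r(\gamma)$ be a name for such an extension.

Let $\beta$ be a limit. Choose $\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in $\beta\cap M$, and list the dense subsets of $\bbP_\beta\cap M$ that lie in $N$ as $D_n$. Put $q_0=q$ and $\dot p_0=\dot p$. Suppose that $q_n\in\bbP_{\alpha_n}$ is good and forces $\dot p_n\in\bbP_\beta\cap M$ and $\dot p_n\rs\alpha_n\in\dot G_{\alpha_n}$. For each $p\in\bbP_\beta\cap M$ the set $\{s\rs\alpha_n:s\in D_n,\ s\leq p\}$ belongs to $N$ and is dense below $p\rs\alpha_n$ in $\bbP_{\alpha_n}\cap M$. Hence there is a name $\dot p_{n+1}$ such that $q_n$ forces
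\[
\dot p_{n+1}\in D_n,\qquad\dot p_{n+1}\leq\dot p_n,\qquad\dot p_{n+1}\rs\alpha_n\in\dot G_{\alpha_n}.
\]
The inductive hypothesis gives a good $q_{n+1}\in\bbP_{\alpha_{n+1}}$ with $q_{n+1}\rs\alpha_n=q_n$ that forces $\dot p_{n+1}\rs\alpha_{n+1}\in\dot G_{\alpha_{n+1}}$. Then $r=\bigcup_nq_n$ forces $\dot p_n\rs\alpha_m\in\dot G_{\alpha_m}$ for all $m$ and $n$. The support of $\dot p_n$ is included in $\beta\cap M$, so $r$ forces $\dot p_n\in\dot G_\beta$ for all $n$.
\end{proof}

For $e\subseteq\omega^{<\omega}\times\omega$ and $c\in\omega^\omega$ let
\[
h_e(c)=\{m:(\exists n)\ (c\rs n,m)\in e\}.
\]
The map $(e,c)\mapsto h_e(c)$ is Borel.

\begin{lemma}\label{L.code}
Suppose that $\bbT$ is strongly proper, $t\in\bbT$, and $\tau$ is a name for a subset of $\omega$. There is $e$ such that for every nonmeager Borel $B\subseteq\omega^\omega$ some $t'\leq t$ forces $(\exists c\in B)\ \tau=h_e(c)$.
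\end{lemma}

\begin{proof}
Fix a countable $M\prec H(\theta)$ containing $\bbT$, $t$ and $\tau$. Define $t_\sigma$ for $\sigma\in\omega^{<\omega}$ so that $t_\emptyset=t$ and $(t_{\sigma^\frown i}:i\in\omega)$ lists all conditions in $\bbT\cap M$ that extend $t_\sigma$ and decide whether $|\sigma|\in\tau$. Let $e=\{(\sigma,m):t_\sigma\forces m\in\tau\}$.

Given $B$, find $\sigma_0$ and dense open sets $O_n$ with $[\sigma_0]\cap\bigcap_nO_n\subseteq B$. Let $D_{\sigma,n}$ consist of all $t_{\sigma'}$ with $\sigma'\supsetneq\sigma$ and $[\sigma']\subseteq O_n$, together with all members of $\bbT\cap M$ incompatible with $t_\sigma$. By elementarity it is dense in $\bbT\cap M$. Let $t'\leq t_{\sigma_0}$ force that the generic filter meets every $D_{\sigma,n}$.

If $G$ is generic and contains $t'$, then in $V[G]$ we can choose $\sigma_0\subsetneq\sigma_1\subsetneq\cdots$ with $t_{\sigma_{n+1}}\in G$ and $[\sigma_{n+1}]\subseteq O_n$. Then $c=\bigcup_n\sigma_n$ belongs to $B$. All conditions $t_{c\rs n}$ are in $G$, and together they decide $\tau$. Hence $\tau^G=h_e(c)$.
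\end{proof}

\begin{lemma}\label{L.twostep}
Let $\bbQ$ be $\bbS$ or $\bbC$, let $\dot\bbT$ be forced to be strongly proper, let $r\in\bbQ*\dot\bbT$, and let $\tau$ be a $\bbQ*\dot\bbT$-name for a subset of $\omega$. There are $q\in\bbQ$ and a Borel map $H\colon[q]\times\omega^\omega\to\Pw$ with the following property. If $q'\leq q$ and $B$ is a relatively nonmeager Borel subset of $[q']\times\omega^\omega$, then some $r'\leq r$ forces
\[
(\exists c)\ \bigl((\dot g,c)\in B\text{ and }\tau=H(\dot g,c)\bigr).
\]
\end{lemma}

\begin{proof}
Write $r=(p,\dot t)$. Let $\dot e$ be a $\bbQ$-name for a set given by Lemma~\ref{L.code} for $\dot t$ and $\tau$. By Proposition~\ref{P.iterands}\eqref{I.read} find $q\leq p$ and $\varphi$ such that $q\forces\dot e=\varphi(\dot g)$. Put $H(g,c)=h_{\varphi(g)}(c)$.

Given $q'$ and $B$, find a nonempty open box $O\times O'$ in $[q']\times\omega^\omega$ and dense open subsets $O_n$ of it with $\bigcap_nO_n\subseteq B$. For every $n$ and every basic open $[\sigma]\subseteq O'$, the set of $g\in O$ such that the section $(O_n)_g$ meets $[\sigma]$ is dense and open in $O$. By Proposition~\ref{P.iterands}\eqref{I.comeager} some $q''\leq q'$ forces $\dot g$ into all of these sets. It therefore forces that $B_{\dot g}$ is nonmeager. By the choice of $\dot e$, some $r'=(q'',\dot t')$ is as required.
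\end{proof}

The next lemma is needed only for Corollary~\ref{C.proj}. Let CU be the statement that every projective subset of $\omega^\omega\times\omega^\omega$ with nonempty vertical sections is uniformized on a comeager set by a Borel function. For Cohen forcing the lemma is well known (see \cite{MuSc}), and for iterated Sacks forcing it is due to Schilhan (\cite[Lemma~3.2]{Sc}).

\begin{lemma}\label{L.absolute}
Assume CU. Then projective statements with ground-model parameters are absolute between $V$ and its strongly proper extensions.
\end{lemma}

\begin{proof}
Assume that $\Pi^1_n$ statements are absolute, as is the case for $n=1$. Then $\Pi^1_{n+1}$ statements are downward absolute. Suppose that $(\forall x\subseteq\omega)(\exists z)\,\psi(x,z)$ holds in $V$, where $\psi$ is $\Pi^1_{n-1}$, and that $t$ forces $\tau$ to be a counterexample. Let $e$ be as in Lemma~\ref{L.code}. By CU there are a dense $G_\delta$ set $B$ and a Borel function $f$ such that $(\forall c\in B)\,\psi(h_e(c),f(c))$. This statement is $\Pi^1_n$, so it holds in the extension. Some $t'\leq t$ forces $\tau\in h_e[B]$, a contradiction.
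\end{proof}

\subsection{Reflection}\label{S.reflection}
Assume CH. Split $\{\xi<\omega_2:\cf(\xi)=\omega_1\}$ into stationary sets $S_0$ and $S_1$. Let $\bbP=\bbP_{\omega_2}$ be the iteration that uses $\bbS$ at the stages in $S_0$ and $\bbC$ at all others, and let $G\subseteq\bbP$ be generic.

We recall some standard facts (\cite[\S2]{Ab}, \cite[Chapter~III]{Sh:f}). The forcing $\bbP$ is proper and $\aleph_2$-cc. For $\xi<\omega_2$ the forcing $\bbP_\xi$ has a dense subset of size at most $\aleph_1$ and preserves CH. No real first appears at a stage of uncountable cofinality. Over $V[G_\xi]$ the remainder of $\bbP$ is equivalent to an iteration. By Proposition~\ref{P.iteration}, $V[G]$ is therefore an extension of $V[G_\xi]$ by a forcing of the form $\bbQ_\xi*\dot\bbT$ with $\dot\bbT$ strongly proper.

We also need the usual reflection:
\begin{enumerate}
\item[(R)] If $\Lambda\in V[G]$ is a function from reals to reals and $i<2$, then $\Lambda\rs V[G_\xi]\in V[G_\xi]$ for unboundedly many $\xi\in S_i$.
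\end{enumerate}
To see this, assign to every nice name $\dot x$ for a real a nice name for $\dot\Lambda(\dot x)$. By the facts above there is a club of $\xi$ such that, for all $\eta<\xi$, this assignment sends $\bbP_\eta$-names to $\bbP_\xi$-names. Every $\xi\in S_i$ in this club is as required.

\begin{prop}\label{P.principles}
Both \textup{(C)} and \textup{(S)} hold in $V[G]$.
\end{prop}

\begin{proof}
We begin with (C). It is trivial if $X$ has an isolated point. Otherwise $X$ and $\Pw$ have homeomorphic dense $G_\delta$ subsets. Also $Y$ is Borel isomorphic to a Borel subset of $\Pw$. So we may assume $X=Y=\Pw$.

Suppose that $F$ is a counterexample. For each $q\in\bbC$ and each Borel $H\colon[q]\times\omega^\omega\to\Pw$ choose a nonmeager Borel set $\Lambda(q,H)\subseteq[q]\times\omega^\omega$ on which $F(x)\neq H(x,c)$. Regard $\Lambda$ as a function on codes and take $\xi\in S_1$ as in (R). Let $g$ be the Cohen real added at stage $\xi$, and let $\tau\in V[G_\xi]$ be a $\bbC*\dot\bbT$-name for $F(g)$. The following statement is true in $V[G]$, and its parameters are in $V[G_\xi]$.
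\begin{quote}
For no $(q,H)$ coded in $V[G_\xi]$ is there $c$ such that $(\dot g,c)\in\Lambda(q,H)$ and $\tau=H(\dot g,c)$.
\end{quote}
Hence some $r\in\bbC*\dot\bbT$ forces it over $V[G_\xi]$. Being nonmeager is absolute for Borel sets, so this contradicts Lemma~\ref{L.twostep} applied in $V[G_\xi]$.

Now suppose that (S) fails for $F$ and $\bar I$. For an infinite $u\subseteq\omega$ let $Z_u=\bigl(\prod_{k\in u}\cP(k)\bigr)\times\omega^\omega$. For all infinite $y$ and $u$ and each Borel $K\colon\cP(I_y)\times Z_u\to\Pw$ we can choose $\Lambda(y,u,K)=(b,B)$ so that $b\subseteq I_y$, the set $B\subseteq Z_u$ is Borel and nonmeager, and $F(x)\neq K(b,z)$ whenever $x\cap I_y=b$ and $z\in B$. Take $\xi\in S_0$ as in (R) with $\bar I\in V[G_\xi]$.

For $g\in\prod_k\cP(k)$ define $x(g)\subseteq\omega$ as follows: a number $i\in I_n$ belongs to $x(g)$ if $i\in g(k)$ for an odd number of $k\in I_{n+1}$. Let $\tau\in V[G_\xi]$ be an $\bbS*\dot\bbT$-name for $F(x(g))$, where $g$ is the generic point added at stage $\xi$. As before, some $r$ forces the following over $V[G_\xi]$.
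\begin{enumerate}
\item[($*$)] If $(y,u,K)$ is coded in $V[G_\xi]$, $\Lambda(y,u,K)=(b,B)$ and $x(\dot g)\cap I_y=b$, then $\tau\neq K(b,z)$ for all $z\in B$.
\end{enumerate}
Work in $V[G_\xi]$, and let $q$ and $H$ be given by Lemma~\ref{L.twostep} for $r$ and $\tau$. The set $\{n:I_{n+1}\not\subseteq\dom(q)\}$ is infinite. Split it into two infinite sets and let $y$ be one of them. Then
\[
u=\omega\setminus\Bigl(\dom(q)\cup\bigcup_{n\in y}I_{n+1}\Bigr)
\]
is infinite. For $n\in y$ fix $k_n\in I_{n+1}\setminus\dom(q)$, and note that $I_n\subseteq k_n$.

For $b\subseteq I_y$ define $q_b\leq q$ with domain $\omega\setminus u$ as follows. At the new coordinates other than the $k_n$ it has value $\emptyset$. At $k_n$ its value is the unique subset of $I_n$ which ensures that $x(g)\cap I_n=b\cap I_n$ for all $g\in[q_b]$. The map $b\mapsto q_b$ is continuous, so
\[
K(b,(v,c))=H(q_b\cup v,c)
\]
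is a Borel map on $\cP(I_y)\times Z_u$. Let $(b,B)=\Lambda(y,u,K)$. The homeomorphism $(v,c)\mapsto(q_b\cup v,c)$ carries $B$ to a nonmeager Borel subset of $[q_b]\times\omega^\omega$. Hence some $r'\leq r$ forces that $\dot g\in[q_b]$ and that there is $c$ with $(\dot g\rs u,c)\in B$ and $\tau=H(\dot g,c)=K(b,(\dot g\rs u,c))$. This contradicts~($*$).
\end{proof}

\subsection{Trivializing homomorphisms locally and globally}\label{S.trivializing}
No forcing is used in this subsection. Fix an ideal $\cI$, a universally categorical ideal $\cJ$ and a homomorphism $\Phi\colon\Pw/\cI\to\Pw/\cJ$. Choose a representation $F$ of $\Phi$ that is constant on each class modulo $\Fin$.

\begin{lemma}\label{L.local}
If \textup{(S)} holds then $\Phi$ is locally topologically trivial.
\end{lemma}

\begin{proof}
Given $\bar I$, let $y$, $Z$ and $H$ be as in (S), and put $a=I_y$. If $x\cap a=b$ then $F(x)\cap F(a)=^\cJ F(b)$. Hence for each $b\subseteq a$ the set
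\[
\{z:H(b,z)\cap F(a)=^\cJ F(b)\}
\]
is thick. It is a Borel preimage of $\cJ$, so it is comeager. Lemma~\ref{L.generic} gives $a\in\Triv_\Phi$. Thus $\Triv_\Phi$ is not included in any $\cH(\bar I)$, and it is nonmeager.
\end{proof}

\begin{lemma}\label{L.global}
Assume \textup{(C)}. If $\Phi$ is locally topologically trivial and $\ker_d\Phi$ is meager for every $d\notin\cJ$, then $\Phi$ has a continuous representation.
\end{lemma}

\begin{proof}
Apply (C) to $F$. We may take $U=\{x:x\cap k=s\}$ for some $k$ and $s$. Extend $H$ by $H(x,c)=H(s\cup(x\setminus k),c)$. Since $F$ ignores finite changes, $\{(x,c):F(x)=H(x,c)\}$ is now thick in $\Pw\times\omega^\omega$.

Let $a\in\Triv_\Phi$, with continuous witness $f_a$. The set of $(x,c)$ such that $H(x,c)\cap F(a)=^\cJ f_a(x\cap a)$ is thick and has the property of Baire. Therefore
\begin{equation}\label{E.1}
(\forall^*(x,c))\quad H(x,c)\cap F(a)=^\cJ F(x\cap a).
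\end{equation}
Let $Z=\Pw\times\omega^\omega\times\omega^\omega$. For $b\subseteq\omega$ and $z=(x,c,c')\in Z$ put
\[
D(b,z)=H(x,c)\sd H(x\sd b,c').
\]
Fix $b$, and let $e(z)=D(b,z)\sd F(b)$. By Lemma~\ref{L.generic} it suffices to prove that $e(z)\in\cJ$ for comeager many $z$. The map $x\mapsto x\sd b$ is a homeomorphism and $\Phi$ preserves $\sd$, so \eqref{E.1} gives
\begin{equation}\label{E.2}
(\forall a\in\Triv_\Phi)(\forall^*z)\quad e(z)\cap F(a)\in\cJ.
\end{equation}

Suppose that $e^{-1}(\cJ)$ is not comeager. Since it has the property of Baire, it is disjoint from a $G_\delta$ set $X$ that is dense in a nonempty open subset of $Z$. For each $z\in X$ choose an interval partition $\pi(z)$ such that $\ker_{e(z)}\Phi\subseteq\cH(\pi(z))$. Now apply (C) to the function $\pi$. We obtain a nonempty open $U'\subseteq X$ and a Borel map $\Pi$ such that $\Pi(z,w)=\pi(z)$ on a thick subset of $U'\times\omega^\omega$. Consider the Borel set
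\[
E=\{(a,z,w)\in\Pw\times U'\times\omega^\omega:a\in\cH(\Pi(z,w))\}.
\]
Its section at each $(z,w)$ is meager. By the Kuratowski--Ulam theorem, the section $E_a$ is meager for comeager many $a$, and hence for some $a\in\Triv_\Phi$. For this $a$, \eqref{E.2} says that $a\in\ker_{e(z)}\Phi\subseteq\cH(\pi(z))$ for comeager many $z\in U'$. Thus $E_a$ includes the intersection of a thick set and a comeager set. Such a set is not meager, a contradiction.
\end{proof}

\section{Proofs}\label{S.proofs}

\subsection*{Proof of Theorem~\ref{T.main}}
Force with the iteration $\bbP$ of \S\ref{S.reflection}. It preserves cardinals and forces $2^{\aleph_0}=\aleph_2$. It is $\aleph_2$-cc and has a dense subset of size $\aleph_2$, so counting nice names shows that $2^{\aleph_1}$ is unchanged. By Proposition~\ref{P.principles}, (S) and (C) hold in the extension.

Clause \eqref{I.local} is Lemma~\ref{L.local}. Together with Lemma~\ref{L.global} it gives one direction of \eqref{I.hom}. Conversely, suppose that $f$ is a continuous representation of $\Phi$ and $d\notin\cJ$. Then $\ker_d\Phi=\{a:f(a)\cap d\in\cJ\}$ is a proper ideal that includes $\Fin$ and has the property of Baire, so it is meager.

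If $\Phi$ is an isomorphism, the ideals $\ker_d\Phi$ for $d\notin\cJ$ are exactly the ideals $\{a:a\cap b\in\cI\}$ for $b\notin\cI$. All of them are meager if and only if $\cI$ is hereditarily meager. This proves the equivalence in \eqref{I.iso}. If $f$ is a continuous representation of $\Phi$, then $\cI=f^{-1}(\cJ)$ is universally categorical. Since $\cJ$ is hereditarily meager, the equivalence applies to $\Phi^{-1}$ as well. \qed

\subsection*{Proof of Corollary~\ref{C.proj}}
Shelah proved that CU is consistent relative to ZFC (\cite{Sh:176}; see also \cite{MuSc} and \cite[\S3]{Sc}). Collapsing the continuum to $\aleph_1$ by countable conditions adds no reals, so we may start from a model of CU and CH. Applied to characteristic functions, CU implies that all projective sets have the property of Baire. For each projective level this is a projective statement. By Proposition~\ref{P.iteration} and Lemma~\ref{L.absolute} it remains true after forcing with $\bbP$. So in the extension every projective ideal is universally categorical, and Theorem~\ref{T.main} applies. \qed

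\subsection*{Proof of Theorem~\ref{T.ZFC}}
The automorphism will move each set by a permutation chosen for that set. We arrange that no continuous function can predict the outcome.

Let $T_n$ be the set of permutations of $n$ whose square is the identity, and regard $T_m$ as a subset of $T_n$ for $m\leq n$. Let $\Omega_n$ be the finite set of all functions $\nu\colon\{0,1\}^n\to T_n$. For $\nu\in\Omega_n$ and $c\in2^\omega$ write $\nu_c=\nu(c\rs n)$. Put
\[
N=\bigsqcup_n\Omega_n\times n,\qquad W=\bigsqcup_n\Omega_n\times n\times n,
\]
and define finite-to-one maps $\rho_0,\rho_1\colon W\to N$ by $\rho_0(\nu,i,j)=(\nu,i)$ and $\rho_1(\nu,i,j)=(\nu,j)$. Our ideal will be an ideal on $N$.

Suppose that $(Y_c:c\in2^\omega)$ is a family of subsets of $N$. Define subsets of $W$ by
\begin{align*}
A_c&=\{(\nu,i,j):\nu_c=\id\},\\
B_c&=\{(\nu,i,j):(\nu,i)\in Y_c\Leftrightarrow(\nu,j)\in Y_c\},\\
D_c&=\{(\nu,i,j):\nu_c(i)=j\}.
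\end{align*}
For a countable $C\subseteq2^\omega$ let $\cF_C$ be the filter generated by the cofinite sets, the sets $A_c\cap B_c$ for $c\in C$, and the sets $D_c$ for $c\notin C$. It is analytic, because $c\mapsto D_c$ is continuous. It is proper, because all the sets $A_c$, $B_c$, $D_c$ contain every $(\nu,i,i)$ with $\nu$ constantly equal to $\id$. It is also invariant under exchanging $i$ and $j$. Let $\cF=\bigcap_C\cF_C$ and
\[
\cI=\{X\subseteq N:W\setminus\rho_0^{-1}(X)\in\cF\}.
\]
Then $\cI$ is an intersection of analytic ideals that include $\Fin$. A set outside $\cI$ lies outside one of these ideals, so $\cI$ is hereditarily meager.

By symmetry, both $\rho_0^{-1}$ and $\rho_1^{-1}$ induce embeddings of $\cP(N)/\cI$ into $\cP(W)/\cF$. Let $Y_c'=\{(\nu,j):(\nu,\nu_c(j))\in Y_c\}$. The sets $\rho_0^{-1}(Y_c)$ and $\rho_1^{-1}(Y_c')$ agree on $D_c$ and on $A_c\cap B_c$, so they are equal modulo every $\cF_C$. Suppose that every subset of $N$ occurs among the $Y_c$. Then the range of the first embedding is included in the range of the second, and by symmetry the ranges are equal. We obtain an automorphism $\Phi$ of $\cP(N)/\cI$ such that
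\begin{equation}\label{E.Phi}
\Phi([X])=[X']\quad\text{iff}\quad\{(\nu,i,j):(\nu,i)\in X\Leftrightarrow(\nu,j)\in X'\}\in\cF.
\end{equation}
It remains to choose the sets $Y_c$.

\begin{lemma}\label{L.closure}
For every family $(Y_c)$ and every finite $R\subseteq2^\omega$ there are countable sets $C\supseteq R$ and $\cX\subseteq2^\omega$ with the following property. If $\chi\in2^\omega\setminus\cX$, $S\subseteq C$ is finite, and $S'$, $S''$ are disjoint finite subsets of $2^\omega\setminus C$, then
\[
\bigcap_{c\in S}(A_c\cap B_c)\cap\bigcap_{c\in S'}A_c\cap\bigcap_{c\in S''}D_c
\]
contains infinitely many $(\nu,i,j)$ with $\chi(i)\neq\chi(j)$.
\end{lemma}

Note that this property of $C$ and $\cX$ depends only on the $Y_c$ with $c\in C$.

\begin{proof}
Fix a finite $S\subseteq2^\omega$ and $m\geq2$. For $n\geq m$ put the uniform probability measure on the set of those $\nu\in\Omega_n$ that take values in $T_m$ and satisfy $\nu_c=\id$ for all $c\in S$. The \emph{pattern} of such a $\nu$ is $\{(c,i)\in S\times m:(\nu,i)\in Y_c\}$. By the pigeonhole principle there are a pattern $P_{S,m}$ and an infinite set $L$ such that, for $n\in L$, the set $E_n$ of all $\nu$ with pattern $P_{S,m}$ has probability at least $2^{-|S|m}$.

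Let $t$ be a function from a finite subset of $2^\omega\setminus S$ into $T_m$. Say that $\nu$ \emph{realizes} $t$ if $\nu_c=t(c)$ for all $c\in\dom(t)$. Call $t$ \emph{forbidden} if it is realized in $E_n$ for only finitely many $n\in L$. The empty function is not forbidden. Suppose that $t_1,\dots,t_k$ are forbidden and have pairwise disjoint domains of size $l$. For large $n$ the events `$\nu$ realizes $t_r$' are independent, and each has probability $|T_m|^{-l}$. Hence
\[
2^{-|S|m}\leq(1-|T_m|^{-l})^k,
\]
which bounds $k$ in terms of $l$. A maximal family of forbidden functions with pairwise disjoint domains is therefore countable. The union $C_{S,m}$ of their domains meets the domain of every forbidden function.

Choose a countable $C\supseteq R$ that includes $C_{S,m}$ for all finite $S\subseteq C$ and all $m\geq 2$. For $i,j<m$ write $i\sim_{S,m}j$ if $(c,i)\in P_{S,m}\Leftrightarrow(c,j)\in P_{S,m}$ for all $c\in S$. This equivalence relation has at most $2^{|S|}$ classes. Let $\cX_S$ be the set of all $\chi\in2^\omega$ such that, for every $m\geq 2$, $\chi\rs m$ is constant on each $\sim_{S,m}$-class. The members of $\cX_S$ have at most $2^{2^{|S|}}$ restrictions to each $m$, so $\cX_S$ is finite. Let $\cX$ be the union of the sets $\cX_S$ over all finite $S\subseteq C$.

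Given $\chi$, $S$, $S'$ and $S''$, find $m$ and $i\sim_{S,m}j$ with $\chi(i)\neq\chi(j)$. Let $t$ take the value $\id$ on $S'$, and the transposition of $i$ and $j$ on $S''$. Its domain misses $C_{S,m}$, so $t$ is not forbidden for $S$ and $m$. Hence for infinitely many $n$ some $\nu\in E_n$ realizes $t$. Each such $(\nu,i,j)$ is as required.
\end{proof}

For $\chi\in2^\omega$ let $X_\chi=\{(\nu,i)\in N:\chi(i)=1\}$. Call $f\colon\cP(N)\to\cP(N)$ a \emph{candidate} if for every $\chi$ there is a finite $S_\chi\subseteq2^\omega$ such that
\begin{equation}\label{E.candidate}
(\nu,j)\in f(X_\chi)\ \Leftrightarrow\ \chi(j)=1
\end{equation}
for all but finitely many of those $(\nu,j)$ that satisfy $\nu_c=\id$ for all $c\in S_\chi$.

Enumerate the continuous maps $\cP(N)\to\cP(N)$ as $f_\alpha$, for $\alpha<\fc$, and also enumerate $\cP(N)$ in type $\fc$. We define the $Y_c$ recursively, countably many at each stage. At stage $\alpha$ let $\Gamma$ be the set of $c$ for which $Y_c$ is already defined. Its size is less than $\lambda=(|\alpha|+\aleph_0)^+\leq\fc$.

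Suppose that $f_\alpha$ is a candidate. By the $\Delta$-system lemma there are $\lambda$ many $\chi$ whose sets $S_\chi$ have the same pairwise intersection $R$. Apply Lemma~\ref{L.closure} to $R$, treating every undefined $Y_c$ as empty, to get $C$ and $\cX$. Among these $\lambda$ many $\chi$ choose one such that $\chi\notin\cX$ and $S_\chi\setminus R$ is disjoint from $\Gamma\cup C$. Let $C'=C\cup S_\chi$, and set $Y_c=\emptyset$ for $c\in C'\setminus\Gamma$. Then $B_c=W$ for $c\in S_\chi\setminus R$. So the lemma, with $S'=S_\chi\setminus R$, shows that
\begin{equation}\label{E.positive}
\{(\nu,i,j):\chi(i)=\chi(j)\}\notin\cF_{C'},
\end{equation}
however the construction continues.

Whether or not $f_\alpha$ is a candidate, finish the stage by picking an unused $c$ and letting $Y_c$ be the $\alpha$th subset of $N$. After all stages set the remaining $Y_c$ to be empty.

Suppose that $f=f_\alpha$ is a representation of the resulting automorphism $\Phi$. By \eqref{E.Phi}, for each $\chi$ the set
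\[
Q_\chi=\{(\nu,i,j):\chi(i)=1\Leftrightarrow(\nu,j)\in f(X_\chi)\}
\]
belongs to $\cF$. In particular it belongs to $\cF_\emptyset$, so it almost includes a finite intersection of sets $D_c$. Considering the points $(\nu,j,j)$ in this intersection, we see that $f$ is a candidate. Take $\chi$, $S_\chi$ and $C'$ from stage $\alpha$. The set $Q_\chi\cap\bigcap_{c\in S_\chi}A_c$ belongs to $\cF_{C'}$. By \eqref{E.candidate}, all but finitely many of its points satisfy $\chi(i)=\chi(j)$. This contradicts \eqref{E.positive}. \qed

\subsection*{Proof of Theorem~\ref{T.MA}}
Assume Martin's Axiom. This time let $W_n=\{n\}\times(n+1)$ and $W=\bigcup_nW_n$, and let $\rho\colon W\to\omega$ be the first projection. Call $B\subseteq W$ \emph{thin} if $\limsup_n|W_n\setminus B|/|W_n|>0$. A \emph{test} is a sequence $(s_k:k\geq1)$ of subsets of $W$ such that $|s_k|=k$ and $\rho$ is injective on $s_k$. A set $B$ \emph{passes} this test if $\liminf_k|s_k\setminus B|/k>0$.

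A pair $(\cK,\cT)$ is \emph{admissible} if $\cK\supseteq\Fin$ is an ideal on $W$ generated by fewer than $\fc$ sets, $\cT$ is a set of fewer than $\fc$ tests, and every member of $\cK$ is thin and passes all tests in $\cT$.

\begin{lemma}\label{L.onto}
If $(\cK,\cT)$ is admissible and $X\subseteq W$, then there is $A\subseteq\omega$ such that the pair remains admissible when $X\sd\rho^{-1}(A)$ is added to the generators of $\cK$.
\end{lemma}

\begin{proof}
Choose $A$ by tossing a fair coin, and let $E=X\sd\rho^{-1}(A)$. Fix $B\in\cK$. For each $n$, with probability at least $1/2$ the set $E$ misses at least half of $W_n\setminus B$, and these events are independent. So $B\cup E$ is almost surely thin.

Fix also a test $(s_k)$ in $\cT$. The points of $s_k\setminus B$ belong to $E$ independently, each with probability $1/2$. By Hoeffding's inequality, $|s_k\setminus(B\cup E)|<|s_k\setminus B|/3$ has probability at most $\exp(-|s_k\setminus B|/18)$. These numbers are summable because $B$ passes the test. So $B\cup E$ almost surely passes it too.

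It is enough to consider $B$ in a cofinal subset of $\cK$ of size less than $\fc$. By Martin's Axiom, fewer than $\fc$ null sets do not cover $\Pw$.
\end{proof}

\begin{lemma}\label{L.seal}
Suppose that $(\cK,\cT)$ is admissible, $Z$ is Polish and $e\colon Z\to\cP(W)$ is continuous. Let $Z_0$ be the union of all open $U\subseteq Z$ such that $\bigcup_{z\in U}e(z)\in\cK$. By adding at most one test to $\cT$ we can obtain an admissible pair $(\cK,\cT')$ such that the set of $z\in Z\setminus Z_0$ for which $e(z)$ passes all tests in $\cT'$ is meager.
\end{lemma}

\begin{proof}
We may assume that $Z_1=Z\setminus\overline{Z_0}$ is nonempty. Fix a countable base of nonempty open subsets of $Z_1$. If $U$ is basic and $B\in\cK$, then $e(z)\not\subseteq B$ for some $z\in U$. By continuity there are $w\notin B$ and a basic $U'\subseteq U$ such that $w\in e(z)$ for all $z\in U'$. Repeat this $k$ times, each time adding the finite set $W_{\rho(w)}$ to $B$. We get a basic $U''\subseteq U$ and a $k$-element set $s$ disjoint from $B$ such that $\rho$ is injective on $s$ and $s\subseteq e(z)$ for all $z\in U''$.

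Consider the forcing whose conditions are pairs $\bigl((s_k,U_k)_{1\leq k\leq l},B\bigr)$, where $B\in\cK$, each $U_k$ is basic, $|s_k|=k$, $\rho$ is injective on $s_k$, and $s_k\subseteq e(z)$ for all $z\in U_k$. A stronger condition end-extends the sequence and enlarges $B$, and its new sets $s_k$ are disjoint from the old $B$. This forcing is $\sigma$-centered. By Martin's Axiom and the previous paragraph there is an infinite sequence $(s_k,U_k)$ such that each $B\in\cK$ meets only finitely many $s_k$ and each basic set includes $U_k$ for infinitely many $k$.

Every member of $\cK$ passes the test $(s_k)$. Comeager many $z\in Z_1$ belong to $U_k$ for infinitely many $k$, and for these $z$ the set $e(z)$ fails it.
\end{proof}

Up to homeomorphism there are $\fc$ pairs $(Z,e)$ as in Lemma~\ref{L.seal}. Starting with $(\Fin,\emptyset)$, build an increasing chain of admissible pairs of length $\fc$, taking unions at limits. Apply Lemma~\ref{L.onto} to each $X\subseteq W$, and Lemma~\ref{L.seal} to each pair $(Z,e)$, at some stage. Let $\cK$ be the union of the ideals in the chain.

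Every member of $\cK$ passes all the tests that were added. So for each $(Z,e)$ the set $e^{-1}(\cK)$ differs by a meager set from the open set $Z_0$ computed at its stage. Hence $\cK$ is universally categorical, and so is its continuous preimage $\cI=\{A\subseteq\omega:\rho^{-1}(A)\in\cK\}$. By the steps that use Lemma~\ref{L.onto}, $\rho^{-1}$ induces an isomorphism of $\Pw/\cI$ onto $\cP(W)/\cK$.

Suppose that the inverse of this isomorphism has a continuous representation $f$. Then the continuous map $e(X)=X\sd\rho^{-1}(f(X))$ sends all of $\cP(W)$ into $\cK$. Let $U\subseteq\cP(W)$ be nonempty and open. If $n$ is large, then any two distinct points of $W_n$ are separated by some $X\in U$, and one of them belongs to $e(X)$. Thus $\bigcup_{X\in U}e(X)$ omits at most one point of $W_n$ for all large $n$, and it is not thin. It follows that $Z_0=\emptyset$ for this $e$. So $e^{-1}(\cK)$ is meager, a contradiction. \qed

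\section{Concluding remarks}\label{S.remarks}

By Lemma~\ref{L.fusion} the forcing $\bbS$ is $\omega^\omega$-bounding, and so is an iteration that uses only $\bbS$ (\cite[Chapter~VI]{Sh:f}). The proof of (S) applies to this iteration without change. Clause \eqref{I.local} of Theorem~\ref{T.main} is therefore consistent with $\fd=\aleph_1$, again without large cardinals.

Our proof of the other two clauses cannot be combined with $\fd=\aleph_1$, because (C) implies that $\Pw$ is not a union of meager sets $M_\alpha$, $\alpha<\omega_1$. Indeed, given such sets, let $F(x)$ be a code for a well-ordering of type $\min\{\alpha:x\in M_\alpha\}$. A Borel map $H$ as in (C) takes codes for well-orderings as values on a dense $G_\delta$ set. By the boundedness theorem their order types are bounded below $\omega_1$. So $H$ agrees with $F$ only on a meager set.

\begin{question}
Is it consistent with $\fd=\aleph_1$, or with $2^{\aleph_0}>\aleph_2$, that all isomorphisms between quotients over universally categorical ideals have continuous representations?
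\end{question}

The automorphism in Theorem~\ref{T.ZFC} comes from a diagonalization, and the proof gives no large lower bound on the number of automorphisms.

\begin{question}
Is it consistent that every quotient over a hereditarily meager ideal has at most $2^{\aleph_0}$ automorphisms?
\end{question}

\end{document}
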